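# A short proof of proximality for random interval maps that are injective on average

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hille, Horbacz, Oppelmayer and Szarek proved that random piecewise monotone interval maps that are injective on average are proximal, under a drift condition and a contraction condition at an endpoint. We give a short elementary proof, which yields unique ergodicity and asymptotic stability at the same time. It needs neither piecewise monotonicity nor the contraction condition. Under their full hypotheses, a second elementary argument gives exponential synchronization in mean, and hence their central limit theorem, without entropy.

## 1. Introduction

### Setting

Let $X=[0,1]$. Let $\Gamma$ be a set of continuous maps $X\to X$ with the uniform topology, and let $\mu$ be a Borel probability measure on $\Gamma$ with full support. The hypotheses of [1] are the following.

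- **(I)** ($\mu$-injectivity) $\int \#g^{-1}(t)\,d\mu(g)\le 1$ for every $t\in X$.
- **(A)** For every $x\in(0,1)$ there are $f_-,f_+\in\Gamma$ with
$$f_-(0)=0,\quad 0<f_-(1)<1,\quad 0<f_-(x)<x,$$
$$f_+(1)=1,\quad 0<f_+(0)<1,\quad x<f_+(x)<1.$$
- **(C)** A set of maps $g$ of positive measure satisfies $g(x)<x$ on some interval $(0,\varepsilon_g)$, or a set of positive measure satisfies $g(x)>x$ on some interval $(1-\varepsilon_g,1)$.
- **(M)** Every $g\in\Gamma$ is piecewise monotone, with finitely many pieces.

In [1], conditions (A) and (C) together are called $(\mathfrak A+)$.

Let $\omega=(g_1,g_2,\dots)$ be independent maps with law $\mu$. Put $G_n=g_n\circ\dots\circ g_1$ and $G_0=\mathrm{id}$. We often write $gx$ for $g(x)$.

The Markov operator is $P\eta=\int g_*\eta\,d\mu(g)$. A probability measure $\nu$ is *stationary* if $P\nu=\nu$. One exists by the Krylov–Bogolyubov argument. The operator $P$ is *asymptotically stable* if $P^n\eta\to\nu$ weakly for every probability measure $\eta$.

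For stationary $\nu$, the weak limit
$$\nu_\omega=\lim_{n\to\infty}(g_1\circ\dots\circ g_n)_*\nu$$
exists almost surely, since the integrals of a continuous function against these measures form a bounded martingale. Following Furstenberg, $\nu$ is *proximal* if $\nu_\omega=\delta_{\Theta(\omega)}$ almost surely for some measurable $\Theta$.

### Previous results

Brofferio, Oppelmayer and Szarek [2] introduced (I). They obtained local contraction and a uniqueness criterion by extending the entropy method of Avila–Viana [4] and Malicet [5].

The main theorem of Hille, Horbacz, Oppelmayer and Szarek [1, Theorem A] states:

> Under (I), (A), (C) and (M), every stationary measure is proximal.

Under the same hypotheses they prove uniqueness (Corollary B), asymptotic stability (Theorem E), a central limit theorem (Theorem F), and the synchronization bound $\sup_{x,y}\sum_n\mathbb E|G_nx-G_ny|<\infty$. Uniqueness without (C) follows from the bounded variation criterion of Hille, Oppelmayer and Szarek [3], together with the absence of atoms [1, Theorem D].

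The proof in [1] is the only earlier proof of the proximality theorem that I know. It first shows that $\nu$ has no atoms. An exhaustion argument then moves almost all of the mass of $\nu$ near an endpoint, and (C) is used to make many disjoint copies of that mass. A supermartingale bounds the variations of $g_1\circ\dots\circ g_n$ along almost every path. A conditional Borel–Cantelli argument and extraction of subsequences finish the proof. Stability and the central limit theorem need further arguments, based on the entropy theorem of [2].

### What is new

Define
$$d_n(x,y)=\mathbb E|G_nx-G_ny|,\qquad D_n=\max_{x,y\in X}d_n(x,y).$$
The maximum exists because $d_n$ is continuous.

**Theorem 1.** *Assume only (I) and (A). Then $D_n\to0$. There is exactly one stationary measure $\nu$, it is proximal, and $P$ is asymptotically stable.*

This contains Theorems A and E and Corollary B of [1], with two hypotheses removed. **Section 2 is the complete proof.**

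We keep one idea from [1]: condition (I) bounds the total variation, so one of $k$ disjoint intervals must have a short image. A related count appears in [3]. The simplification is to apply this idea to the deterministic function $d_n$, and to start from a pair where $d_n$ is maximal. Then only two points have to be moved, rather than a measure. The arguments about atoms, the exhaustion, the variation supermartingale, the Borel–Cantelli step and the entropy theorem all become unnecessary.

Section 3 recovers the synchronization and central limit theorems of [1], with a new rate.

**Theorem 2.** *Assume (I), (A), (C) and (M).*

1. *There are $C<\infty$ and $q<1$ with $D_n\le Cq^n$. For all $x,y$, almost surely $|G_nx-G_ny|\to0$ exponentially fast.*
2. *Let $\varphi$ be Hölder with $\int\varphi\,d\nu=0$. There is $\sigma^2\ge0$ such that, for every starting point $\xi_0$ independent of $\omega$ (fixed or random), the sums $S_n=\sum_{i=1}^n\varphi(G_i\xi_0)$ satisfy $\mathbb ES_n^2/n\to\sigma^2$ and $S_n/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$.*

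Related exponential estimates are known for monotone maps with a splitting condition [6], circle homeomorphisms [7] and interval diffeomorphisms [8]. Section 4 shows that the exponential bound on $D_n$ can fail without (C).

## 2. Proof of Theorem 1

A *word of length $m$* is a composition of $m$ elements of $\Gamma$. "Open" means open in $X$. For an open set $I$, the function
$$(x,y)\longmapsto\mathbb P(G_mx\in I,\ G_my\in I)\tag{1}$$
is lower semicontinuous, by Fatou's lemma. It is positive at $(x,y)$ if some word of length $m$ sends both points into $I$. Indeed, the event is then a nonempty open subset of $\Gamma^m$, and $\mu$ has full support.

**Lemma 1.** *If the intervals $[a_j,b_j]\subset X$, $1\le j\le k$, have disjoint interiors, then $\sum_j d_n(a_j,b_j)\le1$ for every $n$.*

*Proof.* The number $\#G_n^{-1}(t)$ is the sum of $\#g_1^{-1}(s)$ over all $s\in(g_n\circ\dots\circ g_2)^{-1}(t)$. By independence, (I) and induction,
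$$\mathbb E\,\#G_n^{-1}(t)\le1.\tag{2}$$
Every $t$ strictly between $G_na_j$ and $G_nb_j$ has a preimage in $(a_j,b_j)$. Hence
$$\sum_j|G_na_j-G_nb_j|\le\int_0^1\#G_n^{-1}(t)\,dt,\tag{3}$$
which is the easy half of Banach's indicatrix formula. Take expectations. (Tonelli's theorem applies because each set $\{(g,t):\#g^{-1}(t)\ge r\}$ is $F_\sigma$.) ∎

**Lemma 2.** *Let $x,y\in X$.*

*(a) For every $\delta>0$, some word sends both $x$ and $y$ into $[0,\delta)$.*

*(b) For every $k$ there are disjoint open intervals $I_1,\dots,I_k$ and words $w_1,\dots,w_k$ of a common length $m$ such that $w_jx,w_jy\in I_j$.*

*Proof.* (a) Let $\Gamma_0=\{g\in\Gamma:g(0)=0\}$. By (A), every point of $(0,1]$ is moved to the left by some element of $\Gamma_0$. Let $K$ be the closure of the set of pairs $(vx,vy)$, where $v$ runs over the words in $\Gamma_0$. It is compact and is mapped into itself by $\Gamma_0$.

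Let $(s,t)$ be the lexicographically smallest point of $K$. Then $s=0$, since otherwise we could move $s$ to the left. Also $t=0$, since otherwise we could move $t$ to the left while keeping $s=0$. So $(0,0)\in K$.

(b) By (A), the point $0$ can be sent into $(0,1)$, and every point of $(0,1)$ can be sent to a larger point of $(0,1)$. So there are words $u_1,\dots,u_k$ with distinct values $u_j(0)$. Precomposing with elements of $\Gamma_0$ makes their lengths equal. Choose disjoint open intervals $I_j\ni u_j(0)$, and then $\delta>0$ with $u_j([0,\delta))\subset I_j$ for all $j$. Put $w_j=u_j\circ v$, with $v$ given by (a). ∎

**Proof that $D_n\to0$.** Conditioning on the first $m$ maps gives
$$d_n(x,y)=\mathbb E\,d_{n-m}(G_mx,G_my)\qquad(n\ge m).\tag{4}$$
So $D_n$ is nonincreasing. Suppose its limit $D$ is positive, and fix an integer $k>1/D$.

Choose $(x_n,y_n)$ with $d_n(x_n,y_n)=D_n$, and apply Lemma 2(b) to a limit point of this sequence. By the properties of (1), there is $p>0$ such that, for infinitely many $n\ge m$,
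$$\mathbb P(G_mx_n\in I_j,\ G_my_n\in I_j)\ge p\qquad\text{for all }j\le k.$$

For each such $n$ there is a $j$ with $d_{n-m}\le1/k$ on $I_j\times I_j$. Otherwise, choosing a violating pair in each $I_j$ would contradict Lemma 1. Therefore, by (4),
$$D_{n-m}-D_n=\mathbb E\big[D_{n-m}-d_{n-m}(G_mx_n,G_my_n)\big]\ge p\,(D-1/k).$$
Here we used that the integrand is nonnegative, and is at least $D-1/k$ when both points land in $I_j$. The left side tends to $0$ and the right side is a positive constant. This contradiction shows that $D=0$.

**Proximality.** Let $\nu$ be stationary. The functional $\Delta(\eta)=\iint|s-t|\,d\eta(s)\,d\eta(t)$ on probability measures is bounded and weakly continuous, and it vanishes only on Dirac masses. Since $g_1\circ\dots\circ g_n$ has the same law as $G_n$,
$$\mathbb E\,\Delta(\nu_\omega)=\lim_n\mathbb E\,\Delta\big((g_1\circ\dots\circ g_n)_*\nu\big)=\lim_n\iint d_n\,d\nu\,d\nu=0.$$
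So almost surely $\nu_\omega$ is the Dirac mass at $\Theta(\omega)=\int t\,d\nu_\omega(t)$, which is measurable in $\omega$.

**Stability and uniqueness.** Put $U\varphi(x)=\mathbb E\varphi(g_1x)$. For Lipschitz $\varphi$, stationarity gives
$$\Big|U^n\varphi(x)-\int\varphi\,d\nu\Big|\le\int\mathbb E|\varphi(G_nx)-\varphi(G_ny)|\,d\nu(y)\le\operatorname{Lip}(\varphi)\,D_n.\tag{5}$$
By density, $U^n\varphi\to\int\varphi\,d\nu$ uniformly for every continuous $\varphi$. Thus $P^n\eta\to\nu$ for every probability measure $\eta$, and $\nu$ is the only stationary measure. This proves Theorem 1. ∎

## 3. The exponential rate and the central limit theorem

Assume all four hypotheses. Conjugating by $x\mapsto1-x$ if necessary, we may assume the first alternative in (C).

**Lemma 3.** *There are $0<a<b<1$, $m\ge1$ and $\alpha>0$ such that the closed set*
$$\mathcal H=\{h\in\Gamma:\ h\text{ is nondecreasing on }[0,b],\ h(b)\le a\}$$
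*has measure $\beta>0$, and $\mathbb P\big(G_mx,G_my\in(a,b)\big)\ge\alpha$ for all $x,y\in X$.*

*Proof.* Let $Z$ be the set of points of $(0,1)$ of the form $u(0)$, with $u$ a word. It is nonempty by (A). Its infimum $c$ is $0$: otherwise a map with $0<f_-(c)<c$ would send points of $Z$ near $c$ into $(0,c)$.

A map $h$ that is below the diagonal near $0$ fixes $0$, so by (M) it is nondecreasing near $0$. Take a small $z\in Z$ and rationals $a<z<b$ close to $z$. Since $h(z)<z$, the map $h$ belongs to the corresponding set $\mathcal H$. There are only countably many rational pairs. So by (C), one of them has $\mu(\mathcal H)>0$ and $u(0)\in(a,b)$ for some word $u$.

Choose $\delta>0$ so small that $u([0,\delta))\subset(a,b)$ and, using (C), that some element of $\Gamma$ maps $[0,\delta)$ into itself. Let $O_n$ be the set of pairs sent into $[0,\delta)^2$ by some word of length $n$. These sets are open and increasing, and they cover $X^2$ by Lemma 2(a). By compactness, $O_n=X^2$ for some $n$.

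Let $m$ be $n$ plus the length of $u$. The function (1) with $I=(a,b)$ is positive and lower semicontinuous on $X^2$, so it has a positive minimum $\alpha$. ∎

Let $\mathcal F$ be the set of continuous nondecreasing real functions on $X$. For $F\in\mathcal F$ write $F[x,y]=|F(x)-F(y)|$. The total variation of $F$ is $\operatorname{Var}F=F[0,1]$. Define
$$F^{(n)}(x)=\mathbb E\operatorname{Var}_{[0,x]}(F\circ G_n).$$
The argument for (3), with $dF(t)$ in place of $dt$, gives $\operatorname{Var}(F\circ G_n)\le\int\#G_n^{-1}(t)\,dF(t)$. By (2) and the additivity of variation,
$$\operatorname{Var}F^{(n)}\le\operatorname{Var}F,\qquad \mathbb E\,F[G_nx,G_ny]\le F^{(n)}[x,y].\tag{6}$$
Also $F^{(n)}\in\mathcal F$. This follows by dominated convergence, because a continuous function of bounded variation has a continuous variation function.

We now turn (6) into a strict contraction by taking square roots. The use of fractional powers of a distance is familiar from Le Page's work on random matrices [9].

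**Lemma 4.** *There are an integer $L$ and $\rho<1$ with the following property. For every $F\in\mathcal F$ there are $\ell\le L$ and $\widetilde F\in\mathcal F$ such that $\operatorname{Var}\widetilde F\le\rho\operatorname{Var}F$ and*
$$\mathbb E\sqrt{F[G_\ell x,G_\ell y]}\le\sqrt{\widetilde F[x,y]}\qquad\text{for all }x,y\in X.$$

*Proof.* Fix an integer $k\ge4/\alpha^2$. Let $h_1,h_2,\dots$ be independent with law $\mu(\,\cdot\mid\mathcal H)$, and put $H_j=h_1\circ\dots\circ h_j$. Each $H_j$ is nondecreasing on $[0,b]$, and $H_{j+1}b\le H_ja$. Hence $\sum_{j=1}^kF[H_ja,H_jb]\le\operatorname{Var}F$. Fix $j\in\{1,\dots,k\}$ with
$$\mathbb E\,F[H_ja,H_jb]\le\tfrac1k\operatorname{Var}F.$$

Put $Q(t)=\mathbb E\,F(H_jt)$ on $[a,b]$, and extend $Q$ continuously by constants on both sides. Then $Q\in\mathcal F$ and $\operatorname{Var}Q\le\frac1k\operatorname{Var}F$. By monotonicity, $\mathbb E\,F[H_js,H_jt]=Q[s,t]$ for $s,t\in[a,b]$.

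Let $\ell=m+j$ and $p=\beta^j$. Given $x,y$, put $Y=F[G_\ell x,G_\ell y]$ and
$$B=\{G_mx,G_my\in(a,b)\}\cap\{g_{m+1},\dots,g_\ell\in\mathcal H\}.$$
Then $\alpha p\le\mathbb P(B)\le p$. Conditionally on the second event in this intersection, $g_\ell\circ\dots\circ g_{m+1}$ has the law of $H_j$ and is independent of $G_m$. So (6) gives
$$\mathbb E[Y\mathbf 1_B]\le p\,\mathbb E\,Q[G_mx,G_my]\le p\,Q^{(m)}[x,y],\qquad \mathbb EY\le F^{(\ell)}[x,y].$$
Apply Cauchy–Schwarz separately on $B^c$ and on $B$:
$$\mathbb E\sqrt Y\le\sqrt{(1-\alpha p)\,F^{(\ell)}[x,y]}+\sqrt{p^2\,Q^{(m)}[x,y]}.$$
Write $p^2=\frac{\alpha p}2\cdot\frac{2p}\alpha$. By Cauchy–Schwarz in $\mathbb R^2$, the right side is at most $\sqrt{\widetilde F[x,y]}$, where
$$\widetilde F=\Big(1-\frac{\alpha p}2\Big)\Big(F^{(\ell)}+\frac{2p}\alpha\,Q^{(m)}\Big).$$
By (6) and the choice of $k$,
$$\operatorname{Var}\widetilde F\le\Big(1-\frac{\alpha p}2\Big)\Big(1+\frac{2p}{\alpha k}\Big)\operatorname{Var}F\le\Big(1-\frac{\alpha^2p^2}4\Big)\operatorname{Var}F.$$
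Take $L=m+k$ and $\rho=1-\alpha^2\beta^{2k}/4$. ∎

**Proof of Theorem 2(1).** For $F=\mathrm{id}$ we have $d_0(x,y)\le\sqrt{F[x,y]}$. If $d_n(x,y)\le\sqrt{F[x,y]}$ for all $x,y$, then (4) and Lemma 4 give $d_{n+\ell}(x,y)\le\sqrt{\widetilde F[x,y]}$ for all $x,y$. Iterate this $i$ times. Since $D_n$ is nonincreasing, we obtain $D_{iL}\le\rho^{i/2}$, and hence $D_n\le Cq^n$ with $q=\rho^{1/(2L)}$.

For $q<q_1<1$, the series $\sum_nq_1^{-n}|G_nx-G_ny|$ has finite mean. So it converges almost surely. ∎

**Proof of Theorem 2(2).** We use the martingale decomposition of Gordin and Lifšic, and the following form of the martingale central limit theorem [10, Corollary 3.1]. Suppose a martingale $M_n$ with $M_0=0$ has uniformly bounded increments, and the average of the conditional variances of its first $n$ increments tends to a constant $\sigma^2$ in probability. Then $M_n/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$.

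Let $\varphi$ have Hölder exponent $\gamma\in(0,1]$. The first inequality in (5) and Jensen's inequality give $\|U^n\varphi\|_\infty=O(D_n^\gamma)$. So $\psi=\sum_{n\ge0}U^n\varphi$ is continuous, and $\varphi=\psi-U\psi$. With $\xi_i=G_i\xi_0$,
$$S_n=M_n+U\psi(\xi_0)-U\psi(\xi_n),\qquad M_n=\sum_{i=1}^n\big(\psi(\xi_i)-U\psi(\xi_{i-1})\big).$$
The martingale $M_n$ has bounded increments. Their conditional variances are $v(\xi_{i-1})$, where $v=U(\psi^2)-(U\psi)^2$ is continuous.

Put $\sigma^2=\int v\,d\nu$ and $\bar v=v-\sigma^2$. For $i\le j$,
$$\big|\mathbb E\,\bar v(\xi_i)\bar v(\xi_j)\big|\le\|\bar v\|_\infty\,\|U^{j-i}\bar v\|_\infty,$$
and this tends to $0$ as $j-i\to\infty$, by Section 2. Hence $\frac1n\sum_{i<n}v(\xi_i)\to\sigma^2$ in $L^2$. It follows that $\mathbb EM_n^2/n\to\sigma^2$ and $M_n/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$. Since $S_n-M_n$ is uniformly bounded, the same holds for $S_n$. ∎

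## 4. Without (C) the rate need not be exponential

Let $r\ge3$ be a random odd integer with finite mean that takes every such value with positive probability. Let $\theta$ be independent of $r$ and uniform on $[0,2]$. Put
$$z_r(x)=\operatorname{dist}\big(x,\tfrac2r\mathbb Z\big),\qquad g(x)=\operatorname{dist}\big(z_r(x)+\theta,\,2\mathbb Z\big).$$
Let $\Gamma$ be the set of these maps and $\mu$ the law of $g$. Each $g$ has slopes $\pm1$ and at most $2r$ turning points, so (M) holds.

The equation $g(x)=t$ means $z_r(x)\equiv\pm t-\theta\pmod 2$. Given $r$ and the sign, it has at most $r$ solutions, and it is solvable with probability $1/(2r)$. So (I) holds.

For (A), take $f_-=z_r$ with $r>1/x$ and $rx\notin2\mathbb Z$. The mirror images $1-z_r(1-\cdot)$, which correspond to $\theta=1-1/r$, supply $f_+$. Thus Theorem 1 applies.

Every turning point of $G_n$ is a preimage under $G_{i-1}$ of a turning point of $g_i$, for some $i\le n$. By (2) and independence, their expected number is at most $2n\,\mathbb Er$. Cut $X$ into $N=\lceil4n\,\mathbb Er\rceil$ equal intervals. On average, $G_n$ is an isometry on at least half of them. Summing $d_n$ over these intervals gives $ND_n\ge1/2$. So $D_n\ge c/n$ for some $c>0$ and all $n\ge1$.

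## References

1. S. C. Hille, K. Horbacz, H. Oppelmayer, T. Szarek, *Proximality, stability, and central limit theorem for random maps on an interval*, arXiv:2408.07398.
2. S. Brofferio, H. Oppelmayer, T. Szarek, *Unique ergodicity for random noninvertible maps on an interval*, arXiv:2401.12361.
3. S. C. Hille, H. Oppelmayer, T. Szarek, *Unique ergodicity for noninvertible function systems on an interval*, arXiv:2410.18664.
4. A. Avila, M. Viana, *Extremal Lyapunov exponents: an invariance principle and applications*, Invent. Math. 181 (2010).
5. D. Malicet, *Random walks on* $\mathrm{Homeo}(S^1)$, Comm. Math. Phys. 356 (2017).
6. L. E. Dubins, D. A. Freedman, *Invariant probabilities for certain Markov processes*, Ann. Math. Statist. 37 (1966).
7. I. Choi, *Pivoting technique for the circle homeomorphism group*, arXiv:2504.02788.
8. K. Czudek, *Exponential decay of correlations for random interval diffeomorphisms*, arXiv:2504.16549.
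9. É. Le Page, *Théorèmes limites pour les produits de matrices aléatoires*, in Probability Measures on Groups, Lecture Notes in Math. 928, Springer, 1982.
10. P. Hall, C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.
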